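# CORESTRICTION PRINCIPLE OVER ARBITRARY FIELDS: KERNELS, AND ISOTROPIC GROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We characterize the fields of characteristic 0 over which the Corestriction Principle for kernels holds for quasi-split groups. Euclidean fields apart, it holds over all finite extensions of $k$ if and only if all groups of type $\mathrm E_8$ over these extensions are split. Thus in dimension 2 it is equivalent to Serre's Conjecture II for $\mathrm E_8$, and, contrary to a statement in the literature, it fails over $\mathbf Q$. We also classify the simply connected simple groups which satisfy it over every field. For images, we prove the Norm Principle and construct Deligne's norm map for isotropic reductive groups over any field of characteristic 0, with the possible exception of one Tits index of type $\mathrm E_7$.

**Plan.**

Introduction.

1. Corestriction Principle for kernels: the fields.
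2. Corestriction Principle for kernels: the groups.
3. Corestriction Principle for images: isotropic groups.

## Introduction.

All fields have characteristic 0, and reductive groups are connected. For a reductive $k$-group $G$ we write $\tilde G$ for the simply connected covering of $[G,G]$ and $\bar G$ for the adjoint group.

The Galois cohomology of a commutative group has corestriction maps. Thăńg [T] asked how far they respect the subsets which are defined by a non-commutative group. For a commutative subgroup $T\subset G$ and an extension $F$ of $k$, put
$$\mathrm{Ker}_F(T,G):=\mathrm{Ker}\,(\mathrm H^1(F,T)\to \mathrm H^1(F,G)).$$
Let $k'/k$ be a finite extension.

**Question 1.** *When is $Cores_{k'/k}(\mathrm{Ker}_{k'}(T,G))$ contained in $\mathrm{Ker}_k(T,G)$?*

**Question 2.** *Given a homomorphism $f$ from $G$ to a torus, when is $N_{k'/k}(f(G(k')))$ contained in $f(G(k))$?*

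We say that the *Corestriction Principle for kernels holds for $G$ over $k$* if the first inclusion holds for all $k$-tori $T\subset G$ and all $k'$. The second inclusion is the *Norm Principle*.

*Examples.* 1) Over local and global fields the Norm Principle follows from Deligne's norm map [De, 2.4.8]; see [T]. Over any field it holds for elements which are $R$-equivalent to 1 (Gille [G1], Merkurjev [M]).

2) Barquero and Merkurjev [BM] proved the Norm Principle for groups with no factor of type $\mathrm D_n$ ($n\ge4$), $\mathrm E_6$ or $\mathrm E_7$. For factors $\mathrm{Spin}(q)$, with $q$ a quadratic form, it was proved in [BCM] when $q$ is isotropic, and by Scavia [S] for all $q$. For involutions on non-split algebras, Bhaskhar [Bh] reduced it to the vanishing of a scalar modulo spinor norms.

3) According to [T, Theorem 1.3], the principle for kernels holds over all local and global fields. This is false over $\mathbf Q$. Let $G=\mathrm{SU}(h)$, where $h=\langle 1,1,-1\rangle$ is hermitian for $\mathbf Q(i)/\mathbf Q$, and let $T$ be the diagonal torus. A class in $\mathrm H^1(F,T)$ is a triple $(b_1,b_2,b_3)$ of elements of $F^*$ modulo norms from $F(i)$, with product 1. It lies in the kernel if and only if $\langle b_1,b_2,-b_3\rangle\simeq h$. So $(\sqrt2,-\sqrt2,-1)$ lies in the kernel over $\mathbf Q(\sqrt2)$. Its corestriction $(-2,-2,1)$ gives a definite form, and does not lie in the kernel.

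In Sections 1 and 2 we answer Question 1 in two ways: first for quasi-split groups in terms of the field (Theorem 1.1), and then in terms of the group (Theorem 2.1). In Section 3 we answer Question 2 for isotropic groups (Theorem 3.1). The new cases are those of type $\mathrm D_n$ with algebras of arbitrary index, trialitarian $\mathrm D_4$, $\mathrm E_6$ and $\mathrm E_7$. As applications we extend the norm maps of [De] and [T] to arbitrary fields, and obtain new cases of Serre's question on zero-cycles of degree 1.

Two limits should be stated. We do not prove Serre's Conjecture II for $\mathrm E_8$. Nor do we settle Question 2 in full: we leave aside the anisotropic groups not covered by Example 2, and the index $\mathrm E_{7,1}^{66}$ with non-trivial Tits algebra.

# 1 Corestriction Principle for kernels: the fields.

Recall that a field is *euclidean* if it is formally real and has exactly two square classes. The main result of this section is the following.

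**1.1. Theorem.** *Let $k$ be a field of characteristic 0 which is not euclidean. The following statements are equivalent.*

*a) The Corestriction Principle for kernels holds for all quasi-split reductive groups over all finite extensions of $k$.*

*b) It holds for the split group of type $\mathrm E_8$ over all finite extensions of $k$.*

*c) Every group of type $\mathrm E_8$ over a finite extension of $k$ is split.*

*They imply that $\mathrm{cd}_p(k)\le 2$ for $p=2,3,5$.*

We need three lemmas. Let $E/F$ be a cyclic extension of prime degree $p$, with character $\chi$, and let $R=\mathrm R^1_{E/F}(\mathbf G_m)$ be its norm one torus. For any extension $L$ of $F$ we have
$$\mathrm H^1(L,R)=L^*/N((E\otimes L)^*).$$
This group is killed by $p$, and corestriction is induced by the norm. For a homomorphism of tori $\iota:R\to T$ and $x\in L^*$, we denote by $\iota(x)\in\mathrm H^1(L,T)$ the image of the class of $x$.

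**1.2. Lemma.** *Let $T$ be a torus of an $F$-group $G$, and let $\iota_1,\iota_2:R\to T$ be homomorphisms such that $\iota_i(x)\in \mathrm{Ker}_L(T,G)$ for $i=1,2$, all $L$ and all $x\in L^*$. Assume that*
$$\iota_1(c)+\iota_2(b)\notin \mathrm{Ker}_F(T,G)$$
*for some $b,c\in F^*$, where $b$ is a norm from a field extension of degree $p$. Then the Corestriction Principle for kernels fails for $G$ over $F$.*

*Proof.* Twist $G$ by a cocycle of $T$ representing $\iota_1(c)$. The twisted group $G'$ contains $T$, and it is isomorphic to $G$, since this class dies in $G$. For every $L$,
$$\mathrm{Ker}_L(T,G')=\mathrm{Ker}_L(T,G)-\iota_1(c).$$
Write $b=N_{L/F}(\beta)$ with $[L:F]=p$. Then $\eta=\iota_2(\beta)-\iota_1(c)$ lies in $\mathrm{Ker}_L(T,G')$. But
$$Cores_{L/F}(\eta)=\iota_2(b)-p\,\iota_1(c)=\iota_2(b)$$
does not lie in $\mathrm{Ker}_F(T,G')$. ∎

The torsors in the next lemma belong to the familiar family which includes those of octonion algebras ($p=2$) and of the first Tits construction ($p=3$). We need their position with respect to one torus.

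**1.3. Lemma.** *Let $p\in\{2,3,5\}$ and let $G$ be the split $F$-group of type $\mathrm E_8$. There are a maximal torus $T\subset G$ and homomorphisms $\iota_1,\iota_2:R\to T$ such that*

*1) $\iota_i(x)\in\mathrm{Ker}_L(T,G)$ for $i=1,2$, all $L$ and all $x\in L^*$;*

*2) $\iota_1(c)+\iota_2(b)\notin\mathrm{Ker}_F(T,G)$ whenever $\chi\cup(b)\cup(c)\ne0$ in $\mathrm H^3(F,\mu_p^{\otimes2})$.*

*Proof.* a) The root system $\mathrm E_8$ has closed subsystems $8\mathrm A_1$, $4\mathrm A_2$ and $2\mathrm A_4$. Hence there is a homomorphism $\mathrm{SL}_p^{\,m}\to G$ with finite kernel, where $m=8/(p-1)$. Let $T$ be the image of the maximal torus $R^m$.

We identify roots with coroots, and the cocharacter group of $T$ with the unimodular lattice $\Lambda$ of type $\mathrm E_8$. A generator of $Gal(E/F)$ acts on $\Lambda$ by an element $w$ with $1+w+\cdots+w^{p-1}=0$. So $\Lambda$ is a module over $\mathbf Z[w]\simeq\mathbf Z[\zeta_p]$.

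For every root $v$, the lattice $\Lambda_v=\mathbf Z[w]v$ is of type $\mathrm A_{p-1}$. This is clear for $p=2,3$. For $p=5$ we have $(v,wv)+(v,w^2v)=-1$, and both terms lie in $\{0,\pm1\}$. So one is $-1$ and the other is $0$, and the five roots $w^iv$ form an extended diagram of type $\mathrm A_4$.

The roots in $\Lambda_v$ define an $F$-subgroup $S_v$ of $G$, normalized by $T$. The discriminant $p$ of $\Lambda_v$ is square-free, so $\Lambda_v$ is primitive in $\Lambda$, and $S_v$ is simply connected. Since $w$ acts on $\Lambda_v$ as a $p$-cycle of the Weyl group, $S_v=\mathrm{SL}_1(D_v)$ for an algebra $D_v$ of degree $p$ containing $E$, and $S_v\cap T\simeq R$. Let $\iota_v:R\to T$ be the resulting inclusion.

b) The action of $T$ on $S_v$ gives a homomorphism
$$q_v:T\to \mathrm R_{E/F}(\mathbf G_m)/\mathbf G_m\subset \mathrm{PGL}_1(D_v).$$
Twisting by $\xi\in\mathrm H^1(F,T)$ changes the Brauer class of $D_v$, up to sign, by
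$$q_v(\xi)\in \mathrm H^1(F,\mathrm R_{E/F}(\mathbf G_m)/\mathbf G_m)=\mathrm{Br}(E/F).$$
On cocharacters, $q_v$ is the orthogonal projection $\Lambda\to\Lambda_v^*$. It is surjective, because $\Lambda$ is unimodular and $\Lambda_v$ is primitive. Put
$$B(x,y)=\sum_{i\in\mathbf Z/p} i\,(x,w^iy)\in\mathbf Z/p,$$
so that $B(y,x)=-B(x,y)$. The map $x\mapsto((x,w^iv))_i$ identifies $\Lambda_v^*$ with the augmentation ideal of $\mathbf Z[\mathbf Z/p]$. It follows that $q_v(x)$ generates $\Lambda_v^*/(1-w)\Lambda_v^*\simeq\mathbf Z/p$ if and only if $B(x,v)\neq0$.

Let $v_1$ be a root of the first factor $\mathrm{SL}_p$. Since the roots generate $\Lambda$, there is a root $v_2$ with $B(v_2,v_1)\ne0$. From now on we write the index $i$ instead of $v_i$.

Both $R$ and $\mathrm R_{E/F}(\mathbf G_m)/\mathbf G_m$ have cocharacter module $\mathbf Z[\zeta_p]$. By the above, $q_1\iota_2$ and $q_2\iota_1$ are given by elements prime to $1-\zeta_p$. Moreover $\zeta_p$ acts trivially on $\mathrm H^1(F,R)$. Hence each of these two homomorphisms induces a map
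$$F^*\to\mathrm{Br}(E/F),\qquad x\mapsto u\cdot\chi\cup(x),\tag{1}$$
with $u$ an integer prime to $p$. Such a map is surjective.

c) The algebra $D_1$ is split. By (1) there is $c_0\in F^*$ such that twisting by $\iota_1(c_0)$ splits $D_2$. This class comes from $\mathrm H^1(F,S_1)=1$, so $G$ and $D_1$ remain split. After this twist, $S_1$ and $S_2$ are both isomorphic to $\mathrm{SL}_p$, and 1) follows.

d) Twist once more, by $\iota_2(b)$. We obtain a group $G'$ containing $\mathrm{SL}_1(D)$, with $[D]=u\cdot\chi\cup(b)$ and $u$ prime to $p$. By 1), assertion 2) says that $\iota_1(c)$ is non-trivial in $\mathrm H^1(F,G')$.

This class is the image of $c\in F^*/Nrd(D^*)=\mathrm H^1(F,\mathrm{SL}_1(D))$. The inclusion $\mathrm{SL}_1(D)\subset G'$ has Rost multiplier 1. So the Rost invariant of the class is a multiple of $(c)\cup[D]$ by an integer prime to $p$ [GMS, Part II, §§9, 11]. It is non-zero, because $\mathrm H^3(F,\mu_p^{\otimes2})$ embeds in $\mathrm H^3(F,\mathbf Q/\mathbf Z(2))$ by the Merkurjev–Suslin theorem. ∎

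**1.4. Lemma.** *Let $p\in\{2,3,5\}$. Assume that $F$ contains $\zeta_p$, is not euclidean, and has $\mathrm H^3(F,\mathbf Z/p)\ne0$. Then the Corestriction Principle for kernels fails for the split group of type $\mathrm E_8$ over $F$.*

*Proof.* By the norm residue theorem [V] there is a non-zero symbol $(a,b,c)$. We take $E=F(\sqrt[p]a)$. By Lemmas 1.2 and 1.3, it suffices to choose the symbol so that $b$ is a norm from an extension of degree $p$. If $p$ is odd, $F(\sqrt[p]b)$ is such an extension. If $p=2$ we use $F(\sqrt{-b})$, and we need $b\notin -F^{*2}$.

Suppose that no such choice exists. By symmetry, the only non-zero symbol has all its entries in $-F^{*2}$, so $(-1,-1,-1)\ne0$. The relation
$$(-1,x,-1)+(-1,-x,-1)=(-1,-1,-1)$$
then gives $F^*=\pm F^{*2}$. Since $(-1,-1)\neq0$, the element $-1$ is not a sum of two squares. Hence every $1+x^2$ is a square, and $-1$ is not a sum of squares. So $F$ is euclidean, a contradiction. ∎

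*Proof of Theorem 1.1.* Clearly $a)\Rightarrow b)$.

$b)\Rightarrow c)$. If $k$ were formally real, we would have $(-1,-1,-1)\ne0$, contrary to Lemma 1.4. So no finite extension of $k$ is euclidean, and Lemma 1.4 gives $\mathrm{cd}_p(k)\le2$ for $p=2,3,5$.

Let $G$ be split of type $\mathrm E_8$ over a finite extension $F$ of $k$. We use three known results.

- Every class of $\mathrm H^1(F,G)$ comes from a maximal $F$-torus of $G$ (Steinberg [St, Theorem 11.1]).
- Every such class is killed by an extension whose degree has no prime factor other than $2,3,5$ (Tits; see [To]).
- Over a field of cohomological dimension $\le2$, a $G$-torsor which is split by a cyclic extension of degree 2, 3 or 5 is trivial (Gille [G2]).

Let $F_p$ be the fixed field of a Sylow $p$-subgroup of the absolute Galois group of $F$. Its finite Galois extensions are towers of cyclic extensions of degree $p$. So the last two results give $\mathrm H^1(F_p,G)=1$ for every prime $p$.

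Let $T\subset G$ be a torus and let $\eta\in \mathrm H^1(F,T)$ have order a power of $p$. By what precedes, there is a finite extension $L/F$, of degree $d$ prime to $p$, over which all multiples of $\eta$ die in $G$. Choose $e$ with $de\,\eta=\eta$. By $b)$,
$$\eta=Cores_{L/F}(e\,\eta_L)\in \mathrm{Ker}_F(T,G).$$

Now write an arbitrary $\eta$ as the sum $\eta_1+\cdots+\eta_r$ of its primary components. The twist of $G$ by $\eta_1$ is again split and contains $T$. By induction on $r$, the class $\eta_2+\cdots+\eta_r$ dies in this twist, so $\eta$ dies in $G$. By Steinberg's theorem $\mathrm H^1(F,G)=1$. Since $G=\mathrm{Aut}(G)$, this is $c)$.

$c)\Rightarrow a)$. By Lemma 1.3, a non-zero symbol of degree 3 modulo $2$, $3$ or $5$ gives a non-trivial $\mathrm E_8$-torsor. So again $\mathrm{cd}_p(k)\le2$ for these primes. In particular $I^3F=0$ for all finite extensions $F$ of $k$.

We claim that $\mathrm H^1(F,H)=1$ for every quasi-split simply connected $F$-group $H$. By Shapiro's lemma we may assume that $H$ is absolutely almost simple.

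- For $\mathrm{SL}_n$ and $\mathrm{Sp}_{2n}$ this holds over any field, and for $\mathrm E_8$ it is $c)$.
- Since $I^3F=0$, quadratic forms are classified by dimension, discriminant and Clifford invariant. Hence hermitian forms over quadratic extensions are classified by dimension and discriminant. The spinor norm of an isotropic form is surjective, and so is the determinant of a unitary group onto the elements of norm 1. This settles the groups $\mathrm{Spin}$ and $\mathrm{SU}$.
- For $\mathrm G_2$, trialitarian $\mathrm D_4$, $\mathrm F_4$, $\mathrm E_6$ and $\mathrm E_7$, the Rost invariant has trivial kernel [Ga]. Its values are killed by 12, so they vanish.

Let $G$ be quasi-split reductive over $F$. By the claim and Borovoi's exact sequence [B, §3]
$$\tilde G(F)\xrightarrow{\rho} G(F)\xrightarrow{ab^0} \mathrm H^0_{ab}(F,G)\to \mathrm H^1(F,\tilde G)\to \mathrm H^1(F,G)\to \mathrm H^1_{ab}(F,G),\tag{2}$$
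the set $\mathrm{Ker}_F(T,G)$ is the kernel of $\mathrm H^1(F,T)\to \mathrm H^1_{ab}(F,G)$. The same holds over finite extensions of $F$. This homomorphism commutes with corestriction, and $a)$ follows. ∎

**1.5. Corollary.** *1) Assume that $\mathrm{cd}(k)\le2$. Serre's Conjecture II holds for $\mathrm E_8$ over all finite extensions of $k$ if and only if the Corestriction Principle for kernels holds for the split group $\mathrm E_8$ over them.*

*2) The principle holds for all reductive groups over a number field $k$ if and only if $k$ is totally imaginary.*

*3) It fails over $\mathbf R(t)$, $\mathbf Q_p(t)$, $\mathbf Q_p((t))$ and $\mathbf C(x,y,z)$.*

*Proof.* Assertion 1) is contained in the theorem, and the failures follow from Lemma 1.4. Over a totally imaginary number field $\mathrm H^1(k,\tilde G)=1$ (Kneser, Harder, Chernousov), so the last paragraph of the preceding proof applies to every $G$. ∎

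**1.6. Remarks.** 1) Euclidean fields have to be excluded. Over $\mathbf R$, statement $a)$ is trivially true and $c)$ is false.

2) The proof of [T, Theorem 1.3] reduces to the completions $k_v$ at the infinite places. There the corestriction is a *sum* over the places above $v$, while $\mathrm{Ker}_{\mathbf R}(T,G)$ need not be closed under sums. The theorem is correct for local fields and totally imaginary number fields.

# 2 Corestriction Principle for kernels: the groups.

We now fix the group and let the field vary.

**2.1. Theorem.** *Let $G$ be a simply connected absolutely almost simple $k$-group. The Corestriction Principle for kernels holds for $G$ over every extension of $k$ if and only if $G$ is of inner type $\mathrm A_n$, or of type $\mathrm B_2=\mathrm C_2$, or split of type $\mathrm C_n$.*

*Proof.* The principle for a torus follows from the principle for any larger torus. So in a) and b) we assume that $T$ is maximal. Let $F$ be an extension of $k$.

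a) For $G=\mathrm{Sp}_{2n}$ the kernel is all of $\mathrm H^1(F,T)$. For $G=\mathrm{SL}_1(A)$, the torus $T$ is the norm one torus of a maximal étale subalgebra $M$ of $A_F$, and
$$\mathrm{Ker}_F(T,G)=Nrd(A_F^*)/N(M^*)\subset F^*/N(M^*).$$
The assertion is the norm principle for reduced norms.

b) Let $G=\mathrm{Spin}(q)$ with $\dim q=5$. The torus $T$ fixes an anisotropic vector $v$. So it lies in
$$H=\mathrm{Spin}(v^\perp)=\mathrm R_{Z/F}(\mathrm{SL}_1(Q)),$$
where $Z$ is a quadratic étale algebra and $Q$ is a quaternion $Z$-algebra. For a suitable quadratic $Z$-subalgebra $M$ of $Q$, the map $\mathrm H^1(F,T)\to\mathrm H^1(F,H)$ is the projection
$$Z^*/N(M^*)\to Z^*/Nrd(Q^*).$$

By Witt's theorem, $\mathrm{SO}(q)(F)$ is transitive on $(G/H)(F)$. Hence the kernel of $\mathrm H^1(F,H)\to \mathrm H^1(F,G)$ is the image of the group $Sn(q_F)\subset F^*$ of spinor norms. Thus
$$\mathrm{Ker}_F(T,G)=Sn(q_F)\,Nrd(Q^*)/N(M^*).$$
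We conclude by Knebusch's norm principle [L, Chapter VII] and the norm principle for reduced norms.

c) Assume that $G$ is of outer type $\mathrm A_n$ ($n\ge2$), of type $\mathrm B_n$ ($n\ge3$) or $\mathrm D_n$ ($n\ge4$), or exceptional. Over a suitable extension $F$, it contains with Rost multiplier 1 the group $\mathrm{SU}(h)$, where $h=\langle1,-1,1\rangle$ is hermitian for a quadratic field extension $E=F(\sqrt a)$. For outer type $\mathrm A_n$, take for $F$ the function field of the variety of Borel subgroups. In the other cases take $F=\bar k(a)$. The split group $G_F$ then contains $\mathrm G_2\supset\mathrm{SU}(h)$, through $\mathrm{Spin}_7$ if $G$ is not itself of type $\mathrm G_2$.

Let $T$ be the diagonal torus of $\mathrm{SU}(h)$, and define $\iota_1,\iota_2:R\to T$ by
$$x\mapsto(x,x^{-1},1),\qquad x\mapsto(1,x,x^{-1}).$$
The classes $\iota_1(c)$ and $\iota_2(b)$ give the forms $\langle c,-c,1\rangle$ and $\langle1,-b,b\rangle$. These are isometric to $h$, so both classes always lie in the kernel.

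Their sum gives $\langle c,-bc,b\rangle$. The difference of the trace forms of $h$ and of this form is Witt equivalent to the Pfister form $\langle\!\langle a,b,c\rangle\!\rangle$. So the Rost invariant of the sum is $(a,b,c)$ [KMRT, §31.B]. This is non-zero over the rational function field $F(b,c)$, and Lemma 1.2 applies.

d) Finally let $G$ be non-split of type $\mathrm C_n$, $n\ge3$. Over the function field of a generalized Severi–Brauer variety, $G$ becomes the unitary group of a hermitian form $h$ of rank $n$ over a quaternion division algebra $Q$.

The function field of a quadric $Nrd(x)=t$, $t\neq0$, does not split $Q$. After finitely many such extensions we may therefore assume that $h=\langle1,-1,1,\dots,1\rangle$. Take a quadratic subfield $E\subset Q$ and the diagonal torus $T=R^n$, and define $\iota_1,\iota_2$ as in c) on the first three coordinates.

Again $\iota_1(c)$ and $\iota_2(b)$ always lie in the kernel. For their sum, the difference of the trace forms is $\langle\!\langle b,c\rangle\!\rangle\otimes Nrd_Q$, which is anisotropic when $b,c$ are indeterminates. Lemma 1.2 applies. ∎

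# 3 Corestriction Principle for images: isotropic groups.

The failures above come from kernels which are not subgroups. For a central subgroup the kernel is a subgroup, and there is a general positive result. Let $G$ be a reductive $k$-group, and write
$$\tilde G=\prod_i\mathrm R_{k_i/k}(G_i),$$
with $G_i$ absolutely almost simple over $k_i$.

**3.1. Theorem.** *Assume that each $G_i$ of type $\mathrm D_n$ ($n\ge4$), $\mathrm E_6$ or $\mathrm E_7$ is isotropic or is the spinor group of a quadratic form. Assume also that each $G_i$ of index $\mathrm E_{7,1}^{66}$ has trivial Tits algebra. Then corestriction from any finite extension of $k$ preserves*

*1) the kernel of $\mathrm H^1(\cdot,Z)\to \mathrm H^1(\cdot,G)$, for every central subgroup $Z$ of $G$;*

*2) the image of $ab^0:G(\cdot)\to \mathrm H^0_{ab}(\cdot,G)$;*

*3) the image of $G(\cdot)\to T(\cdot)$, for every homomorphism from $G$ to a torus $T$.*

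Let $H$ be a simply connected $k$-group with center $\mu$. The set $\mathrm{Ker}_F(\mu,H)$ is the image of the connecting homomorphism $\bar H(F)\to \mathrm H^1(F,\mu)$, so it is a group. We say that $H$ *satisfies* (N) if
$$Cores_{k'/k}(\mathrm{Ker}_{k'}(\mu,H))\subset\mathrm{Ker}_k(\mu,H)$$
for all finite $k'/k$. This property is stable under products and Weil restrictions. The following reduction is standard (cf. [T, §2], [BM]).

**3.2. Lemma.** *If $\tilde G$ satisfies* (N)*, then 1), 2) and 3) hold for $G$. Conversely, $H$ satisfies* (N) *if 3) holds for all reductive groups with derived group $H$.*

*Proof.* Let $\mu$ and $C$ be the centers of $\tilde G$ and $G$. The group $\mathrm{Ker}_F(C,G)$ is the image of $\bar G(F)$, hence the image of $\mathrm{Ker}_F(\mu,\tilde G)$. For $Z\subset C$, the group $\mathrm{Ker}_F(Z,G)$ is the inverse image of $\mathrm{Ker}_F(C,G)$. This gives 1).

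The group $\mathrm H^0_{ab}(F,G)$ is the hypercohomology of the complex $\mu\to C$, and its map to $\mathrm H^1(F,\tilde G)$ in (2) factors through $\mathrm H^1(F,\mu)$. So the image of $ab^0$ is the inverse image of $\mathrm{Ker}_F(\mu,\tilde G)$. This gives 2). The map $G(F)\to T(F)$ factors through $ab^0$, whence 3).

Conversely, embed the center $\mu$ of $H$ in an induced torus $P$, and consider $(H\times P)/\mu\to P/\mu$. The connecting map $(P/\mu)(F)\to\mathrm H^1(F,\mu)$ is surjective. The inverse image of $\mathrm{Ker}_F(\mu,H)$ is the image of $((H\times P)/\mu)(F)$. So 3) implies (N). ∎

By [BM, Theorem 1.1] and [S, Theorem 1.1], property (N) therefore holds for the groups of types $\mathrm A$, $\mathrm B$, $\mathrm C$, $\mathrm G_2$, $\mathrm F_4$, $\mathrm E_8$, and for the spinor groups of quadratic forms.

We next treat the non-trialitarian type $\mathrm D_n$. Let $D$ be a central division $k$-algebra with an involution of the first kind. Let $(V,h)$ be a non-degenerate hermitian or skew-hermitian space over $D$, whose adjoint involution is orthogonal of degree $2n\ge8$. Put $H=\mathrm{Spin}(h)$, with center $\mu$. The following proposition lifts Scharlau's transfer argument [L, Chapter VII] to the spinor group. It does not require isotropy.

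**3.3. Proposition.** *Let $z\in\mathrm{Ker}_{k'}(\mu,H)$. There is a hyperbolic form $h_0$ such that $Cores_{k'/k}(z)$ dies under the map induced by the natural embedding*
$$j:H\to H':=\mathrm{Spin}(h\perp h_0).$$

*Proof.* a) Put $L=k'$ if $[k':k]$ is odd. Otherwise put $L=k'\times k$, and replace $z$ by $(z,0)$. Then $L$ is étale of degree $m=2r+1$, and we may assume $r\geq1$.

Let $\lambda\in L^*$ represent the image of $z$ in $\mathrm H^1(L,\mu_2)$, where $\mu_2$ is the center of $\mathrm{SO}(h)$. Since $k$ is infinite, we may multiply $\lambda$ by a square so that $L=k[\lambda]$. Define a linear form $s:L\to k$ by $s(1)=1$ and $s(\lambda^i)=0$ for $0<i<m$. Put
$$\varphi(x)=s(x^2),\qquad\varphi_\lambda(x)=s(\lambda x^2).$$

These forms are non-degenerate. Indeed, if $x_i$ is the first non-zero coefficient of $x=\sum_{l<m} x_l\lambda^l$, then $s(\lambda^{-i}x)=x_i$. Both have Witt index $r$: the span of $\lambda,\dots,\lambda^r$ is totally isotropic for $\varphi$, and the span of $1,\dots,\lambda^{r-1}$ is totally isotropic for $\varphi_\lambda$. The first span is orthogonal to the vector $1$, and $\varphi(1)=1$. Comparing determinants, we get
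$$\varphi=\langle 1\rangle\perp\varphi_0,\qquad \varphi_\lambda\simeq\langle N_{L/k}(\lambda)\rangle\perp\varphi_0,\tag{3}$$
with $\varphi_0$ hyperbolic.

Put $h_0=\varphi_0\otimes h$. Then $h':=h\perp h_0$ is the form $\varphi\otimes h$ on $L\otimes V$. The $L$-linear isometries of $h_L$ preserve $h'$. Passing to simply connected coverings, we obtain a homomorphism
$$\iota:\mathrm R_{L/k}(H_L)\to H'.$$

b) The group $\mathrm O(\varphi)$ embeds in $\mathrm{SO}(h')$ by $u\mapsto u\otimes1$. Let $U$ be its inverse image in $H'$. Over $\bar k$, this representation of $\mathrm{SO}(\varphi)$ is the sum of $2n$ copies of the standard one. So $-1\in\mathrm{Spin}(\varphi)$ maps to $(-1)^{2n}=1$ in $H'$, and $\mathrm{SO}(\varphi)$ lifts to $H'$.

Since $m$ is odd, $\mathrm O(\varphi)=\mathrm{SO}(\varphi)\times\mu_2$. Hence
$$U=\mathrm{SO}(\varphi)\times\mu',$$
where $\mu'$ is the center of $H'$. Let $\pi:U\to\mu'$ be the projection.

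The group $U$ contains $\iota(\mathrm R_{L/k}(\mu))$ and $j(\mu)$. We claim that on $\mathrm R_{L/k}(\mu)$
$$\pi\circ\iota=\pi\circ j\circ N_{L/k}.\tag{4}$$
We check this over $\bar k$. The primitive idempotents $e_1,\dots,e_m$ of $L\otimes\bar k$ form an orthogonal basis for $\varphi$. The map $\iota$ is the product of the embeddings $\iota_i:H\to H'$ attached to the summands $e_i\otimes V$. Choose an element of $\mathrm{SO}(\varphi)(\bar k)$ which carries the line $\bar k\cdot1$ to $\bar ke_i$. It conjugates $j$ to $\iota_i$, first on the orthogonal groups, and then on their simply connected coverings. Since $\pi$ is invariant under conjugation in $U$, we have $\pi\iota_i=\pi j$ on $\mu$. This gives (4).

c) Regard $z$ as a class in $\mathrm H^1(k,\mathrm R_{L/k}(\mu))$. We compare $\iota_*(z)$ and $j_*(Cores(z))$ in
$$\mathrm H^1(k,U)=\mathrm H^1(k,\mathrm{SO}(\varphi))\times \mathrm H^1(k,\mu').$$
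Their second components agree by (4). Their first components are determined by their images in
$$\mathrm H^1(k,\mathrm O(\varphi))=\mathrm H^1(k,\mathrm{SO}(\varphi))\times\mathrm H^1(k,\mu_2).$$
These images are the classes of $\varphi_\lambda$ and of $\langle N_{L/k}(\lambda)\rangle\perp\varphi_0$, which agree by (3).

So the two classes are equal. The first dies in $\mathrm H^1(k,H')$, because $z$ dies in $\mathrm H^1(k,\mathrm R_{L/k}(H_L))$. Hence so does the second. ∎

**3.4. Lemma.** *If $h$ is isotropic, then $j_*:\mathrm H^1(k,H)\to \mathrm H^1(k,H')$ has trivial kernel.*

*Proof.* The quotient $X=H'/H=\mathrm{SO}(h')/\mathrm{SO}(h)$ is the variety of isometric embeddings of $h_0$ in $h'$. We have to show that $H'(k)$ is transitive on $X(k)$.

By Witt's theorem $\mathrm O(h')(k)$ is transitive. If $D\ne k$, all elements of this group are proper [K, §2.6]. If $D=k$, the stabilizer $\mathrm O(h)(k)$ contains a reflection. In both cases $\mathrm{SO}(h')(k)$ is transitive. So it suffices to show that every spinor norm of $h'$ is a spinor norm of $h$.

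For $u\in \mathrm{SO}(h')(k)$ with $1+u$ invertible, the spinor norm of $u$ is $Nrd((1+u)/2)$ modulo squares. For $D=k$ this is Zassenhaus' formula [Z]. The general case follows by extending scalars to the function field of the Severi–Brauer variety of $D$, in which $k$ is algebraically closed. Since $\mathrm{SO}(h')(k)$ is Zariski dense, each of its elements is a product of two such $u$. Hence all spinor norms of $h'$ lie in $Nrd(D^*)k^{*2}$.

On the other hand, $h$ contains a hyperbolic plane, so $\mathrm{SO}(h)$ contains $\mathrm{GL}_1(D)$. By the same extension of scalars, the spinor norm of $x\in D^*$ is $Nrd(x)$. ∎

*Proof of Theorem 3.1.* By Lemma 3.2 and the results quoted after it, it remains to prove (N) for an isotropic group $H$ of type $\mathrm D_n$, $\mathrm E_6$ or $\mathrm E_7$ as in the statement. For non-trialitarian $\mathrm D_n$ this follows from Proposition 3.3 and Lemma 3.4.

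In the other cases, let $M$ be a Levi subgroup of a parabolic $k$-subgroup of $H$. The map $\mathrm H^1(F,M)\to\mathrm H^1(F,H)$ has trivial kernel for every $F$, so
$$\mathrm{Ker}_F(\mu,H)=\mathrm{Ker}_F(\mu,M).$$
By Lemma 3.2, it suffices to find $M$ such that the simple factors of $\tilde M$ are of type $\mathrm A$ or are spinor groups of quadratic forms. A factor of type $\mathrm D_l$ is such a spinor group as soon as it has an absolutely irreducible representation of dimension $2l$ over $k$.

We go through the tables of [Ti], numbering the vertices as in Bourbaki.

a) *Trialitarian $\mathrm D_4$.* The central vertex is circled, and $M$ is of type $3\mathrm A_1$.

b) *Type $\mathrm E_6$.* Either the vertex 2 is circled, or both 1 and 6 are. In the first case $M$ is of type $\mathrm A_5$. In the second case $M$ is of type $\mathrm D_4$. The root spaces with coefficient 1 at both $\alpha_1$ and $\alpha_6$ then span an absolutely irreducible $k$-representation of dimension 8.

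c) *Type $\mathrm E_7$, vertex 6 circled.* Here $M$ is of type $\mathrm D_5+\mathrm A_1$. The root spaces with coefficient 2 at $\alpha_6$ span the required representation of dimension 10.

d) *Type $\mathrm E_7$, vertex 7 circled.* Here we argue directly. The seventh fundamental coweight is a $k$-homomorphism $\mathbf G_m\to\bar H$ which does not lift to $H$. So the composite
$$k^*\to\bar H(k)\to \mathrm H^1(k,\mu_2)$$
is the Kummer map. Hence $\mathrm{Ker}_k(\mu,H)=\mathrm H^1(k,\mu)$, and (N) is trivial.

e) The only other isotropic index is $\mathrm E_{7,1}^{66}$, with the vertex 1 circled and $M$ of type $\mathrm D_6$. By assumption the representation of dimension 56 is defined over $k$. Its weight spaces for the central split torus of $M$ have dimensions $12,32,12$. Either space of dimension 12 is the required representation. ∎

The first application carries [De, 2.4.8] and [T, 1.9 and 1.12] from local and global fields to arbitrary fields. As in [T], the Whitehead group is $W(k,G)=G(k)/G(k)^+$, where $G(k)^+$ is generated by the rational points of the unipotent radicals of the parabolic $k$-subgroups.

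**3.5. Corollary.** *Let $G$ be as in Theorem 3.1. Let $\pi:G_0\to G$ be a homomorphism of reductive groups which induces an isogeny of derived groups. For every finite extension $k'/k$ there is a canonical norm homomorphism*
$$G(k')/\pi(G_0(k'))\to G(k)/\pi(G_0(k)),$$
*or, equivalently,*
$$W(k',G)/\pi_*W(k',G_0)\to W(k,G)/\pi_*W(k,G_0).$$

*Proof.* We have $\tilde G_0=\tilde G$. By (2),
$$G(F)/\pi(G_0(F))=\mathrm{Im}\,(ab^0_G)/\pi_*\mathrm{Im}\,(ab^0_{G_0}).$$
Corestriction preserves both images, by Theorem 3.1. The two formulations agree because $G(F)^+\subset\rho(\tilde G(F))$. ∎

The second application concerns Serre's question. Its connection with the Norm Principle is due to Bhaskhar [Bh], and the case of quadratic forms is in [S].

**3.6. Corollary.** *Let $G$ be as in Theorem 3.1, with all $G_i$ of classical type (trialitarian $\mathrm D_4$ excluded). Then every $G$-torsor with a zero-cycle of degree 1 has a rational point.*

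*Proof.* Let $\xi\in\mathrm H^1(k,G)$ be killed by extensions $L_1,\dots,L_r$ whose degrees have greatest common divisor 1. The corollary is known for adjoint classical groups ([BL], [Bl]). So $\xi$ dies in $\mathrm H^1(k,\bar G)$, and it comes from a class $z\in \mathrm H^1(k,C)$, where $C$ is the center of $G$.

By Theorem 3.1, each $[L_i:k]\,z=Cores_{L_i/k}(z_{L_i})$ lies in the group $\mathrm{Ker}_k(C,G)$. Hence $z$ lies in it, and $\xi$ is trivial. ∎

**3.7. Remark.** In type $\mathrm D_n$, isotropy was used only at the end of the proof of Lemma 3.4, to realize reduced norms as spinor norms. For the excluded index $\mathrm E_{7,1}^{66}$, the Levi subgroup is of type $\mathrm D_6$, with an anisotropic form over a non-split algebra, so this step is not available.
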